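# The coarse symbol formula for Callias type operators with arbitrary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Ludewig expressed the symbol of a Callias type operator $D+\Psi$, with two support conditions, as a pairing of the K-theory class of $\Psi$ with the symbol of $D$. They assume a trivial coefficient bundle, a bounded gradient, and a potential that tends to infinity away from its support. We remove these three assumptions, weaken their condition of asymptotic constancy, and allow operator-valued potentials. With a single support condition, the formula holds whenever both sides are defined. We also correct the domain of their pairing and show that the Paschke morphism is an equivalence for every complete Riemannian manifold.

## 1. Introduction

We use the framework of [BL] and the numbering of its arXiv version. A *big family* is a nonempty family of subsets closed under subsets, finite unions and thickenings. The big family generated by $W$ is written $\{W\}$. A section $\varphi$ *vanishes away from* $\mathcal W$ if the set where $|\varphi|>\delta$ belongs to $\mathcal W$ for every $\delta>0$. An operator $S$ is *positive away from* $\mathcal W$ if, for some $c>0$ and $W\in\mathcal W$, we have $\|S\xi\|\ge c\|\xi\|$ for all smooth $\xi$ compactly supported outside $\overline W$.

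Let $M$ be a complete Riemannian manifold with big families $\mathcal Y,\mathcal Z$. Let $D_0$ be a generalized Dirac operator on a bundle $E_0$.

### Previously known results

The main theorem of Bunke and Ludewig [BL, Theorem 4.32] is the formula

$$\sigma_{\mathcal Z}(D+\Psi,\mathrm{on}\ \mathcal Y)=[\Psi]\cap\sigma_{\mathcal Z}(D_0)\quad\text{in }K^{\mathcal X}_{\mathcal Z}(\mathcal Y).\tag{1}$$

There $D=D_0\hat\otimes1$ acts on $E_0\hat\otimes V$ for a fixed finite-dimensional Clifford module $V$, and the assumptions are:

- **(B1)** $D_0$ is positive away from $\mathcal Z$.
- **(B2)** $\nabla\Psi$ vanishes away from $\mathcal Z$.
- **(B3)** $\Psi^2-|\nabla\Psi|\ge c>0$ outside a member of $\mathcal Y$.
- **(B4)** $e^{-\Psi^2}$ is uniformly continuous and vanishes away from $\mathcal Y$.
- **(B5)** $\nabla\Psi$ is bounded.

To my knowledge this is the best result for general $\mathcal Y$ and $\mathcal Z$. More is known in two special situations.

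For potentials invertible outside a compact set, the Fredholm index is a Kasparov product [Bu, Ku], also when the potential is operator-valued [KL, vdD]. The equivariant index for potentials invertible outside a cocompact set is studied in [GHM].

Without a potential, Wulff [Wu] computes the coarse index of $D_0$ twisted by any bundle. Engel and Wulff [EW] compute the relative coarse index of two bundles of bounded variation that agree away from a subset.

Several of these papers allow group actions or C\*-algebra coefficients, which we do not consider. They do not give (1).

### New results

Let $V$ be **any** graded hermitian bundle of $\mathrm{Cl}^l$-modules of finite rank, with a compatible connection. Let $D$ be $D_0$ twisted by $V$. Let $\Psi$ be a smooth, odd, selfadjoint, $\mathrm{Cl}^l$-linear endomorphism of $V$, and put

$$R=D\Psi+\Psi D=\sum_i c(e^i)\nabla_i\Psi .$$

Fix a smooth, even, $\mathrm{Cl}^l$-linear isometric embedding $u:V\to M\times\mathcal H$, where $\mathcal H$ is a separable graded Hilbert space with a $\mathrm{Cl}^l$-action. Such an embedding always exists with $\dim\mathcal H<\infty$. We allow $\dim\mathcal H=\infty$ if $\mathcal Z=\{M\}$ or if $M$ has bounded coarse geometry (§3). Let $\mathcal K$ denote the $\mathrm{Cl}^l$-linear compact operators on $\mathcal H$.

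Define $C_{\mathcal Z}(\mathcal Y;\mathcal K)$ as the algebra of bounded continuous $f:M\to\mathcal K$ that vanish away from $\mathcal Y$ and have *vanishing variation away from* $\mathcal Z$. The latter means that, for each $r$, the function $x\mapsto\sup_{d(x,x')\le r}\|f(x)-f(x')\|$ vanishes away from $\mathcal Z$. Uniform continuity is not required.

In §3 we define the pairing $\cap$ on the K-theory of this algebra. The variation condition is missing from [BL, Definition 3.40], and §7 shows that it cannot be omitted. It holds for the class $[\Psi]$ under (B2), and we read the theorem of [BL] with this correction.

Symbols are defined by operators on $\mathbb R\times M$. Fix a smooth $w:\mathbb R\to(0,1]$ with $w=1$ on $(-\infty,0]$ and $w(t)\to0$ as $t\to\infty$. With $\gamma$ the generator of an additional factor $\mathrm{Cl}^1$, put

$$A=\gamma\partial_t+wD_0,\qquad T=\gamma\partial_t+wD+\Psi,$$

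$$\mathcal O_{\mathcal Z}(\mathcal Y)=(\mathbb R\times(\mathcal Y\cap\mathcal Z))\cup(\{\mathbb R^+\}\times\mathcal Y),\qquad \mathcal O_{\mathcal Z}=\mathcal O_{\mathcal Z}(\{M\}).$$

The left side of (1) is defined when $T$ is positive away from $\mathcal O_{\mathcal Z}(\mathcal Y)$.

**Theorem A.** *Let $D_0$ be positive away from $\mathcal Z$. Suppose that for some $a>0$:*

- **(P)** *$\Psi^2\ge a^2$ outside a member of $\mathcal Y$, and $T$ is positive away from $\mathbb R\times\mathcal Y$.*
- **(L)** *$\nabla(u\,g(\Psi))$ vanishes away from $\mathcal Z$ for every $g\in C_c^\infty(-a,a)$.*
- **(H)** *For all $Y\in\mathcal Y$ and $\delta>0$ there is $Z\in\mathcal Z$ with $R+(\Psi^2-a^2)_+\ge-\delta$ on $Y\setminus Z$.*

*Then $T$ is positive away from $\mathcal O_{\mathcal Z}(\mathcal Y)$, the homomorphism $g\mapsto u\,g(\Psi)u^*$ on $C_0(-a,a)$ defines a class $[\Psi]\in K_0^{\mathrm{gr}}(C_{\mathcal Z}(\mathcal Y;\mathcal K))$, and (1) holds.*

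*The same is true if $V=M\times\mathcal H$, $u=1$, and $\Psi$ is a smooth family of unbounded operators with compact resolvent and common domain (§5).*

The hypotheses compare with those of [BL] as follows (see Lemma 4).

1. For $\mathcal Z=\{M\}$, conditions (L) and (H) are empty. Condition (P) says only that the two sides of (1) are defined.
2. Condition (P) follows from the usual Callias condition that $\Psi^2\ge a^2$ and $\Psi^2+R\ge a^2$ outside a member of $\mathcal Y$. Hence it follows from (B3).
3. Given (P), conditions (L) and (H) hold if, with $\langle\Psi\rangle=(1+\Psi^2)^{1/2}$,
$$\langle\Psi\rangle^{-1}(\nabla\Psi)\langle\Psi\rangle^{-1}\ \text{ and }\ (\nabla u)\langle\Psi\rangle^{-1},\ \text{restricted to any }Y\in\mathcal Y,\ \text{vanish away from }\mathcal Z.\tag{2}$$

Thus (B4), (B5) and the triviality of $V$ are removed, while (B2) and (B3) are weakened. Example 7.1 gives an index that no potential allowed in [BL] produces.

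Let $\mathsf a:K^{\mathcal X}_{\mathcal Z}(\mathcal Y)\to K\mathcal X(\mathcal Y\cap\mathcal Z)$ be the index map. In the two corollaries $V$ has finite rank.

**Corollary B.** *Under the hypotheses of Theorem A, $D+\Psi$ is positive away from $\mathcal Y\cap\mathcal Z$, and*

$$\mathrm{ind}\mathcal X(D+\Psi,\mathrm{on}\ \mathcal Y\cap\mathcal Z)=\mathsf a\big([\Psi]\cap\sigma_{\mathcal Z}(D_0)\big).$$

*Suppose also that $\dim\mathcal H<\infty$ or that $M$ has bounded coarse geometry. Put $\mathfrak Q=C_{\mathcal Y\cap\mathcal Z}(\{M\};\mathcal K)/C_{\mathcal Z}(\mathcal Y;\mathcal K)$. If $[\Psi]=\partial p$ with $p\in K_1^{\mathrm{gr}}(\mathfrak Q)$, then this index is the corona pairing $p\cap^{\mathcal X}\mathrm{ind}\mathcal X(D_0,\mathrm{on}\ \mathcal Z)$, up to a sign depending only on the degrees.*

**Corollary C.** *Let $\mathcal Z=\{M\}$, and take two pairs (connection, potential) on $V$ satisfying (P). Suppose the potentials are joined by a family of potentials that is continuous on $[0,1]\times M$ and pointwise invertible outside a fixed member of $\mathcal Y$. Then the two Callias operators have the same symbol and the same coarse index with support on $\mathcal Y$.*

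No uniformity of the homotopy is assumed.

The Paschke morphism $p_X:K^{\mathcal X}(X)\to K^{\mathrm{an}}(X)$ is known to be an equivalence if $X$ is homotopy equivalent, *as a uniform bornological coarse space*, to a countable, finite-dimensional, locally finite complex with its spherical metric ([BEL]; [BL, Theorem 3.32]). Whether this assumption can be removed is asked in [BL, Remark 3.33]. Our method answers this for manifolds.

**Theorem D.** *On proper metric spaces, $K^{\mathcal X}$ depends only on the proper homotopy type. The morphism $p_X$ is an equivalence whenever $X$ is properly homotopy equivalent to such a complex. In particular it is an equivalence for every complete Riemannian manifold.*

The proofs rest on two ideas. First, we replace the negative half-cone of [BL] by a larger flasque family, which absorbs every error that vanishes *locally* uniformly as $t\to\infty$. This is a cone analogue of an ideal used for localization algebras in [WY, Chapter 6]. Second, we replace the semigroup argument of [BL] by a localization to the low spectrum of $\Psi$.

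## 2. Preliminaries

Let $X$ be a proper metric space, second countable and possibly with infinite distances. Its cone is $\mathbb R\times X$, whose entourages are the subsets of the sets

$$U_{r,\varepsilon}=\{((t,x),(t',x')):|t-t'|\le r,\ d(x,x')\le\varepsilon(\min(t,t'))\}.$$

Here $\varepsilon$ is bounded, nonincreasing, and tends to $0$ at $+\infty$. By definition $K^{\mathcal X}_{\mathcal Z}(\mathcal Y)=\Sigma^{-1}K\mathcal X(\mathcal O_{\mathcal Z}(\mathcal Y))$.

**Roe algebras.** A *module of degree $n$* is a separable graded Hilbert space $H$ with a $\mathrm{Cl}^n$-action and a compatible Borel spectral measure $\chi$ on the cone. Let $\mathfrak B(H)$ be the norm closure of the Clifford-linear controlled operators. Let $C^*(H)$ be the closure of the locally compact ones. For a big family $\mathcal W$ put

$$I(\mathcal W)=\{S\in\mathfrak B(H):\inf_{W\in\mathcal W}\|S\chi(W^c)\|=0\},\qquad C^*(\mathcal W;H)=C^*(H)\cap I(\mathcal W),$$

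where $W$ runs through the Borel members. Approximating $S$ by $S'\chi(W)$ with $S'$ controlled shows that these are the usual closed ideals of operators supported near $\mathcal W$. The infimum is the quotient norm, and

$$I(\mathcal W)\cap I(\mathcal W')=I(\mathcal W\cap\mathcal W').$$

For ample $H$ we use the standard isomorphism $K^{\mathrm{gr}}_j(C^*(\mathcal W;H))\cong K\mathcal X_{j-n}(\mathcal W)$, which is compatible with controlled isometries ([BE, Chapter 8]; [BL, §4.1]). Tensor products are maximal and graded. Clifford factors are ordered as in [BL, §4.3].

**Spectral picture.** We use the following from [BL, §2.4]. Let $\mathcal S=C_0(\mathbb R)$ and $\mathcal S_a=C_0(-a,a)$, graded by parity. The inclusion $\mathcal S_a\subset\mathcal S$ is a homotopy equivalence, so a graded homomorphism $\mathcal S_a\to C$ defines a class in $K_0^{\mathrm{gr}}(C)$. Shrinking $a$ does not change the class.

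The product of the classes of $\phi$ and $\psi$ is represented by $(\phi\hat\otimes\psi)\Delta$, where $\Delta f=f(x\hat\otimes1+1\hat\otimes x)$. The square of this multiplier is $x^2\hat\otimes1+1\hat\otimes x^2$. Hence

$$\Delta f=(\Delta f)(e\hat\otimes1)=(\Delta f)(1\hat\otimes e)\tag{3}$$

whenever $f\in C_c(-b,b)$ and $e$ is even and equal to $1$ on $[-b,b]$. In particular $\Delta\mathcal S_a\subset\mathcal S_a\hat\otimes\mathcal S_a$.

**Symbols.** We use the product measure on $\mathbb R\times M$. After rescaling by the volume density, $A$ and $T$ are the operators of [BL, Construction 4.10] for the complete metric $dt^2+w^{-2}g$. They are essentially selfadjoint on compactly supported smooth sections and have finite propagation speed for that metric [Ch]. So $f(A)$ and $f(T)$ lie in the Roe algebras of the cone for all $f\in\mathcal S$.

For $W\subset\mathbb R\times M$ and $\delta>0$ there is a smooth $\rho$ with values in $[0,1]$ that equals $1$ on $W$, is supported in a thickening of $W$, and satisfies $|d\rho|\le\delta$, all for the product metric. We call it a *$\delta$-cutoff for $W$*. Since $w\le1$, we have $\|[T,\rho]\|\le\delta$, and likewise for $A$. All families used below are also big for the product metric.

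The first implication in the next lemma is due to Roe [Ro]; see [BL, Lemma 4.6].

**Lemma 1.** *$T$ is positive away from $\mathcal W$ if and only if, for some $a>0$, $f(T)\in I(\mathcal W)$ for all $f\in\mathcal S_a$. The same holds for $A$.*

*Proof.* Suppose $\|T\xi\|\ge a\|\xi\|$ outside $\overline W$, and let $f$ be supported in $[-b,b]$ with $b<a$. Let $\rho$ be a $\delta$-cutoff for a thickening of $\overline W$, and put $\eta=1-\rho$. Then

$$a\|\eta f(T)\|\le\|T\eta f(T)\|\le b\|\eta f(T)\|+\delta\|f\|.$$

So $f(T)$ is within $\delta\|f\|/(a-b)$ of $\rho f(T)\in I(\mathcal W)$.

Conversely, choose $f\in\mathcal S_a$ with $0\le f\le1$ and $f=1$ on $[-a/2,a/2]$. Choose $W$ with $\|f(T)\chi(W^c)\|\le\frac12$. For $\xi$ supported outside $W$ we get $\|T\xi\|\ge\frac a2\|(1-f(T))\xi\|\ge\frac a4\|\xi\|$. ∎

Up to the same Bott factor, $\sigma_{\mathcal Z}(D_0)$ and $\sigma_{\mathcal Z}(D+\Psi,\mathrm{on}\ \mathcal Y)$ are the classes of

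$$\mathcal S_a\ni f\mapsto f(A)\in C^*(\mathcal O_{\mathcal Z}),\qquad \mathcal S_a\ni f\mapsto f(T)\in C^*(\mathcal O_{\mathcal Z}(\mathcal Y))$$

for small $a$ [BL, Definitions 4.14 and 4.29]. Here $A$ is positive away from $\mathcal O_{\mathcal Z}$ because $A^2=-\partial_t^2+D_0^2$ for $t<0$.

## 3. The pairing

Let $\mathcal N$ consist of the sets $N\subset\mathbb R\times X$ such that $t$ is bounded above on $N\cap(\mathbb R\times K)$ for every compact $K$. It is a big family because $X$ is proper. For a big family $\mathcal W$ on $X$ put $\mathcal N(\mathcal W)=\mathcal N\cap(\mathbb R\times\mathcal W)$. Note that $\mathcal N(\mathcal Y\cap\mathcal Z)\subset\mathcal O_{\mathcal Z}(\mathcal Y)$.

Fix a locally finite Borel partition $(K_j)_{j\ge1}$ of $X$ into relatively compact sets.

**Lemma 2.** $K\mathcal X(\mathcal N(\mathcal W))=0$.

*Proof.* The sets $N=\bigcup_j(-\infty,\tau_j)\times(K_j\cap W)$, with $W\in\mathcal W$ and $\tau_j\in\mathbb R$, are cofinal. The shift $(t,x)\mapsto(t-1,x)$ preserves $N$ and is close to the identity. It maps each $U_{r,\varepsilon}$ into itself. Its iterates eventually move $N$ off any bounded set. So $N$ is flasque, and $K\mathcal X(N)=0$. ∎

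We say that $X$ has *bounded coarse geometry* if it has a uniformly bounded Borel partition $(B_i)$ such that $\sup_i\#\{j:d(B_i,B_j)\le r\}<\infty$ for each $r$.

A bounded continuous $f:X\to\mathcal K$ acts on $H\hat\otimes\mathcal H$ by pullback to the cone. We write $S$ for $S\hat\otimes1$, and commutators are graded.

**Lemma 3.** *Let $S\in\mathfrak B(H)$, and let $f:X\to\mathcal K$ be bounded and continuous.*

1. *$[f,S]\in I(\mathcal N)$.*
2. *If $f$ has vanishing variation away from $\mathcal Z$, then $[f,S]\in I(\mathbb R\times\mathcal Z)$, provided that $\dim\mathcal H<\infty$, or $\mathcal Z=\{X\}$, or $X$ has bounded coarse geometry.*

*Proof.* We may assume that $S$ is controlled. We use the following estimate from [QR]. If $S'$ is $U$-controlled and a bounded real Borel function $\varphi$ varies by at most $\delta$ on the pairs in $U$, then

$$\|[\varphi,S']\|\le4\delta\|S'\|.\tag{4}$$

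Indeed, $S'$ is tridiagonal with respect to the level sets of $\varphi'=\delta\lfloor\varphi/\delta\rfloor$. Hence $\|[\varphi',S']\|\le2\delta\|S'\|$, while $\|\varphi-\varphi'\|\le\delta$.

(1) On any compact set, $f$ is a uniform limit of finite sums $\sum\varphi_i\kappa_i$ with real $\varphi_i\in C_c(X)$ and $\kappa_i\in\mathcal K$. Applying (4) to $S'=S\chi([\tau,\infty)\times K_j)$ therefore gives

$$\lim_{\tau\to\infty}\|[f,S]\,\chi([\tau,\infty)\times K_j)\|=0.$$

Choose $\tau_j$ making this norm at most $2^{-j}\delta$. Then $N=\bigcup_j(-\infty,\tau_j)\times K_j$ belongs to $\mathcal N$, and $\|[f,S]\chi(N^c)\|\le\delta$.

(2) The case $\mathcal Z=\{X\}$ is trivial. If $\dim\mathcal H<\infty$, apply (4) to the matrix entries of $f$ and to $S'=S\chi(\mathbb R\times Z^c)$ with $Z\in\mathcal Z$ large.

In the remaining case pick $x_i\in B_i$, and let $f'=f(x_i)$ on $B_i$. Then $f-f'$ vanishes away from $\mathcal Z$. The block matrix of $[f',S]$ has a bounded number of nonzero entries in each row and column. Its $(i,j)$ entry has norm at most $\|S\|\,\|f(x_i)-f(x_j)\|$, taking $f$ and $S$ homogeneous. The nonzero entries are therefore uniformly small for $x_j$ outside a large member of $\mathcal Z$, and the Schur test finishes the proof. ∎

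Let $f\in C_{\mathcal Z}(\mathcal Y;\mathcal K)$ and $S\in C^*(\mathcal O_{\mathcal Z};H)$. Then $fS$ lies in the Roe algebra and in $I(\mathbb R\times\mathcal Y)\cap I(\mathcal O_{\mathcal Z})=I(\mathcal O_{\mathcal Z}(\mathcal Y))$. For every $S\in\mathfrak B(H)$, Lemma 3 gives

$$[f,S]\in I(\mathcal N(\mathcal Y\cap\mathcal Z)).\tag{5}$$

Hence $f\hat\otimes S\mapsto[fS]$ defines a homomorphism

$$\mu:C_{\mathcal Z}(\mathcal Y;\mathcal K)\,\hat\otimes\, C^*(\mathcal O_{\mathcal Z};H)\longrightarrow\frac{C^*(\mathcal O_{\mathcal Z}(\mathcal Y);H\hat\otimes\mathcal H)}{C^*(\mathcal N(\mathcal Y\cap\mathcal Z);H\hat\otimes\mathcal H)}.$$

By Lemma 2 the denominator has zero K-theory. So $\mu$ induces the pairing

$$\cap:K_i^{\mathrm{gr}}(C_{\mathcal Z}(\mathcal Y;\mathcal K))\times K^{\mathcal X}_{\mathcal Z,j}(X)\to K^{\mathcal X}_{\mathcal Z,i+j-l}(\mathcal Y).$$

It is independent of the ample module $H$: apply (5) on $H\oplus H'$ to a controlled isometry $H\to H'$. Now let $\phi:X\to X'$ be proper and Lipschitz, let $\mathcal Y=\phi^{-1}\mathcal Y'$, and let the families $\mathcal Z$ be the whole spaces. The same argument for an isometry covering $\mathrm{id}\times\phi$ gives

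$$\phi_*(\phi^*y\cap z)=y\cap\phi_*z.\tag{6}$$

On uniformly continuous matrix functions in $C_{\mathcal Z}(\mathcal Y;\mathcal K)$, the map $\mu$ is the map of [BL, Lemma 3.39] followed by a further quotient. So our pairing extends theirs.

## 4. Proof of Theorem A

We first justify the comparison of hypotheses made in §1.

**Lemma 4.** *The usual Callias condition implies (P). Conditions (P) and (2) imply (L) and (H).*

*Proof.* Put $B=\gamma\partial_t+wD$. For compactly supported smooth $\xi$,

$$\|T\xi\|^2=\|B\xi\|^2+\|\Psi\xi\|^2+\langle wR\xi,\xi\rangle.\tag{7}$$

Since $\Psi^2+wR$ is a convex combination of $\Psi^2$ and $\Psi^2+R$, the first claim follows.

The Cayley transform $C=(\Psi-i)(\Psi+i)^{-1}$ satisfies $\nabla C=2i(\Psi+i)^{-1}(\nabla\Psi)(\Psi+i)^{-1}$. For $g\in C_c^\infty(\mathbb R)$ we have $g(\Psi)=\sum_{n\in\mathbb Z}c_nC^n$ with rapidly decreasing $c_n$. Therefore

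$$|\nabla(u\,g(\Psi))|\le c_g\big(|(\nabla u)\langle\Psi\rangle^{-1}|+|\langle\Psi\rangle^{-1}(\nabla\Psi)\langle\Psi\rangle^{-1}|\big).$$

If $\operatorname{supp}g\subset(-a,a)$, the left side is supported in a member of $\mathcal Y$. This proves (L).

By (2), for $0<\delta\le1$ we have $R\ge-\delta(1+\Psi^2)\ge-\delta(1+a^2)-(\Psi^2-a^2)_+$ on $Y\setminus Z$, if $Z$ is large. This proves (H). ∎

Now assume (P), (L) and (H). These conditions persist when $a$ decreases. By Lemma 1 we may assume that

$$f(A)\in I(\mathcal O_{\mathcal Z})\quad\text{and}\quad f(T)\in I(\mathbb R\times\mathcal Y)\qquad\text{for all }f\in\mathcal S_a.$$

Put $F(g)=u\,g(\Psi)u^*$. For $g\in C_c^\infty(-a,a)$, the section $\nabla(u\,g(\Psi))$ vanishes away from $\mathcal Y\cap\mathcal Z$, by (P) and (L). Choose a real $g_1\in C_c^\infty(-a,a)$ with $g_1g=g$. Then

$$F(g)=(u\,g(\Psi))(u\,g_1(\Psi))^*,\qquad g(\Psi)=(u\,g_1(\Psi))^*(u\,g(\Psi)).$$

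So $\nabla F(g)$ and $\nabla g(\Psi)$ also vanish away from $\mathcal Y\cap\mathcal Z$. Integration along geodesics shows that $F(g)$ has vanishing variation away from $\mathcal Z$. By density, $F$ maps $\mathcal S_a$ into $C_{\mathcal Z}(\mathcal Y;\mathcal K)$. This defines $[\Psi]$.

Let $H_0$ and $H$ be the $L^2$-spaces of $A$ and $T$, and let $H'=H_0\hat\otimes\mathcal H$. We work in $\mathfrak B=\mathfrak B(H\oplus H')$, which contains the isometry $u:H\to H'$. Put

$$\mathcal N_0=\mathcal N(\mathcal Y\cap\mathcal Z),\qquad J=I(\mathcal N_0),$$

and write $\equiv$ for equality modulo $J$. The following observation replaces all global bounds on $\Psi$:

$$\text{if }\theta\text{ is locally bounded on }M\text{ and vanishes away from }\mathcal Y\cap\mathcal Z,\text{ then }w(t)\theta(x)\text{ vanishes away from }\mathcal N_0.\tag{8}$$

It holds because $w\le1$ and $w(t)\to0$ as $t\to\infty$.

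**Lemma 5.** *Let $S$ be either $T$, or $A+\Phi$ on $H'$ with $\Phi$ a bounded smooth selfadjoint bundle endomorphism. Let $G$ be a bounded smooth bundle map. Suppose that, on compactly supported smooth sections, $SG-GT$ is a bundle map $\Theta$, possibly unbounded, that vanishes away from $\mathcal N_0$. Then $f(S)G\equiv Gf(T)$ for all $f\in\mathcal S$.*

*Proof.* The resolvents of $A+\Phi$ lie in $\mathfrak B$ by the Neumann series. Let $\rho$ be a $1$-cutoff for the set where $|\Theta|>1$, and put $G'=(1-\rho)G$. Then $G'\equiv G$, and

$$\Theta'=SG'-G'T=(1-\rho)\Theta-[S,\rho]G$$

is bounded and belongs to $J$. So $G'$ maps $\operatorname{dom}T$ into $\operatorname{dom}S$, and

$$(S\pm i)^{-1}G'-G'(T\pm i)^{-1}=-(S\pm i)^{-1}\Theta'(T\pm i)^{-1}\in J.$$

The functions $(x\pm i)^{-1}$ generate $\mathcal S$ as a Banach algebra. ∎

Fix $b<a$ and $f\in C_c(-b,b)$. Fix also a real even $e\in C_c^\infty(-a,a)$ equal to $1$ on $[-b,b]$.

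### Step 1: low energy for $T$ forces low energy for $\Psi$

We claim that

$$f(T)\equiv e(\Psi)f(T)\equiv f(T)e(\Psi).\tag{9}$$

For even $g\in C_c^\infty(-a,a)$ we have $[T,g(\Psi)]=w\sum c(e^i)\nabla_ig(\Psi)$. By (8) and Lemma 5, $g(\Psi)$ commutes modulo $J$ with $k(T)$ for all $k\in\mathcal S$. By density this holds for all even $g\in\mathcal S_a$. It therefore holds for $q(x)=\min(x^2,a^2)$, since $a^2-q\in\mathcal S_a$.

Let $\theta(x)$ be the least nonnegative number with $R+(\Psi^2-a^2)_+\ge-\theta(x)$ at $x$. It is locally bounded. Since $\Psi^2=q(\Psi)+(\Psi^2-a^2)_+$ and $0<w\le1$, identity (7) gives

$$\|T\xi\|^2\ge\langle(q(\Psi)-w\theta)\xi,\xi\rangle.\tag{10}$$

Let $k\in\mathcal S_a$ be real with $\|k\|\le1$, and let $0<\delta<1$. Choose $Y\in\mathcal Y$ with $\|\chi(\mathbb R\times Y^c)k(T)\|\le\delta$. Let $\rho_1$ be a $\delta$-cutoff for $\mathbb R\times Y$, supported in $\mathbb R\times Y'$ with $Y'\in\mathcal Y$. By (H) and (8), the set

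$$N=\{(t,x):x\in Y',\ w(t)\theta(x)>\delta\}$$

belongs to $\mathcal N_0$. Let $\rho_2$ be a $\delta$-cutoff for $N$, and put $\rho=\rho_1(1-\rho_2)$. Applying (10) to $\rho\xi$ gives

$$\langle q(\Psi)\rho\xi,\rho\xi\rangle\le(\|T\xi\|+2\delta\|\xi\|)^2+\delta\|\xi\|^2.$$

This inequality extends to $\operatorname{dom}T$. Taking $\xi=k(T)\zeta$ yields

$$k(T)\rho\,q(\Psi)\,\rho k(T)\le T^2k(T)^2+(4a+5)\delta.$$

Now $\rho k(T)\equiv\rho_1k(T)$, which is within $\delta$ of $k(T)$. Letting $\delta\to0$ gives

$$k(T)q(\Psi)k(T)\le T^2k(T)^2\quad\text{in }\mathfrak B/J.\tag{11}$$

The images of $q(\Psi)$ and of the $k(T)$, $k\in\mathcal S$, generate a commutative C\*-algebra, to which we adjoin the unit. This algebra contains the image of $e(\Psi)=e(q(\Psi)^{1/2})$.

Let $\omega$ be a character with $\omega(f(T))\ne0$. On functions of $T$ it is evaluation at some $\lambda\in(-b,b)$. Applying (11) with $k(\lambda)=1$ gives $\omega(q(\Psi))\le\lambda^2<b^2$, and so $\omega(e(\Psi))=1$. Thus every character annihilates $(1-e(\Psi))f(T)$. This proves (9).

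### Step 2: passing to a bounded potential on a trivial bundle

Choose a real odd $\kappa\in C_c^\infty(-a,a)$ with $\kappa(x)=x$ on $\operatorname{supp}e$. Put $\Phi=F(\kappa)$ and $G=u\,e(\Psi)$. Then $\Phi G=G\Psi$, and so

$$(A+\Phi)G-GT=w\sum_ic(e^i)\nabla_iG.$$

By (8) and Lemma 5, $f(A+\Phi)G\equiv Gf(T)$. Together with (9) this gives

$$u f(T)u^*\equiv Gf(T)G^*\equiv f(A+\Phi)F(e^2).\tag{12}$$

### Step 3: identifying the product

Let $c=\|\kappa\|_\infty$. By (5) there are homomorphisms

$$m:\mathcal S_a\hat\otimes\mathcal S\to\mathfrak B/J,\qquad g\hat\otimes k\mapsto[F(g)k(A)],$$

$$m':C[-c,c]\hat\otimes\mathcal S\to\mathfrak B/J,\qquad g\hat\otimes k\mapsto[g(\Phi)k(A)].$$

We also regard $m'$ as defined on $\mathcal S\hat\otimes\mathcal S$, by restriction in the first variable.

Let $r(x)=(x-z)^{-1}$ with $|\operatorname{Im}z|>c$. The multiplier $x\hat\otimes1$ of $C[-c,c]\hat\otimes\mathcal S$ has norm $c$. So the image of $\Delta r$ in this algebra is the convergent series

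$$\sum_{n\ge0}\big(-(1\hat\otimes r)(x\hat\otimes1)\big)^n(1\hat\otimes r).$$

The map $m'$ sends it to the class of $\sum_n(-r(A)\Phi)^nr(A)=r(A+\Phi)$. These resolvents generate $\mathcal S$, so $m'(\Delta f)=[f(A+\Phi)]$.

For $g\in\mathcal S$ we have $g(\Phi)F(e^2)=F((g\circ\kappa)e^2)=F(ge^2)$. Also, $F(e^2)$ commutes with $k(A)$ modulo $J$. Hence $m'(y)[F(e^2)]=m(y(e^2\hat\otimes1))$ for all $y\in\mathcal S\hat\otimes\mathcal S$. By (3) and (12),

$$[uf(T)u^*]=m(\Delta f)\quad\text{in }\mathfrak B/J.\tag{13}$$

By density, (13) holds for all $f\in\mathcal S_a$.

### Step 4: conclusion

We have $\Delta f\in\mathcal S_a\hat\otimes\mathcal S_a$, so the right side of (13) lies in the image of $I(\mathcal O_{\mathcal Z}(\mathcal Y))$. This ideal contains $J$, so it contains $f(T)$. By Lemma 1, $T$ is positive away from $\mathcal O_{\mathcal Z}(\mathcal Y)$.

The target of $\mu$ embeds in $\mathfrak B/J$. Thus (13) says that the homomorphism $f\mapsto[uf(T)u^*]$ equals $\mu\circ(F\hat\otimes\alpha)\circ\Delta$, where $\alpha(k)=k(A)$. Since $u$ is a controlled isometry, the first represents the left side of (1). The second represents the right side, by the definition of the pairing. ∎

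## 5. Operator-valued potentials

Let $V=M\times\mathcal H$ with the trivial connection, and let $u=1$. Suppose that the $\Psi(x)$ are odd, selfadjoint and Clifford-linear, with compact resolvents and common domain $\mathcal D$. Suppose also that $\Psi:M\to L(\mathcal D,\mathcal H)$ is smooth.

We take as core the compactly supported smooth sections with coefficients in $\mathcal D$, and we read inequalities involving $\Psi^2$ as inequalities of quadratic forms. The symbol is again defined as the class of $f\mapsto f(T)$. Lemma 1 and §4 then apply word for word once the following three facts are checked.

**(a) $T$ is essentially selfadjoint, and $f(T)$ lies in the Roe algebra.** Fix $x_0$ and put $T_0=A\hat\otimes1+1\hat\otimes\Psi(x_0)$. This operator is essentially selfadjoint on the core, and $\|T_0\xi\|^2=\|A\xi\|^2+\|\Psi(x_0)\xi\|^2$. Its resolvent is locally compact, because $e^{-T_0^2}=e^{-A^2}\hat\otimes e^{-\Psi(x_0)^2}$ is.

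Let $\psi$ be a bump function equal to $1$ on a neighbourhood $U$ of $x_0$. Choose its support so small that $\|\psi(\Psi-\Psi(x_0))(\Psi(x_0)+i)^{-1}\|\le\frac12$. By the Kato–Rellich theorem, $T_1=T_0+\psi(\Psi-\Psi(x_0))$ is selfadjoint on $\operatorname{dom}T_0$, with the same core. It agrees with $T$ over $\mathbb R\times U$.

It follows that each $\varphi\in C_c^\infty(\mathbb R\times U)$ maps $\operatorname{dom}T^*$ boundedly into $\operatorname{dom}T_1^*=\operatorname{dom}T_0$. So it maps $\operatorname{dom}T^*$ into $\operatorname{dom}\overline T$, and compactly into $L^2$. A partition of unity extends this to every $\varphi\in C_c^\infty(\mathbb R\times M)$. Using $\delta$-cutoffs for large compact sets, we obtain $\overline T=T^*$.

Finally, $[T,\varphi]$ is Clifford multiplication by $d\varphi$ for the warped metric. So the usual energy estimate gives finite propagation speed [HR, §10.3].

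**(b) For $g\in C_c^\infty(\mathbb R)$, $g(\Psi)$ is a smooth map $M\to L(\mathcal H,\mathcal D)$.** Write $g(\Psi)=(\Psi+i)^{-1}g_1(\Psi)$, and expand $g_1(\Psi)$ in powers of the Cayley transform as in Lemma 4. In particular $g(\Psi)$ is $\mathcal K$-valued and preserves the core.

**(c) The function $\theta$ of Step 1 is locally bounded.** Locally, $|\langle Rv,v\rangle|\le C\|(\Psi+i)v\|\,\|v\|\le\|\Psi v\|^2+C'\|v\|^2$.

This completes the proof of Theorem A. ∎

## 6. Proofs of the consequences

### Proof of Corollary B

By Theorem A there are $r,c>0$ and $W\in\mathcal Y\cap\mathcal Z$ such that $T$ is bounded below by $c$ on sections supported in $(-\infty,-r)\times(M\setminus\overline W)$. Testing on $\varphi(t)\xi(x)$ with $\|\varphi\|_{L^2}=1$ gives

$$\|\varphi'\|^2\|\xi\|^2+\|(D+\Psi)\xi\|^2\ge c^2\|\xi\|^2.$$

Letting $\|\varphi'\|\to0$ shows that $D+\Psi$ is positive away from $\mathcal Y\cap\mathcal Z$.

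The map $\mathsf a$ is the Mayer–Vietoris boundary for the decomposition of $\mathcal O_{\mathcal Z}(\mathcal Y)$ into $\{\mathbb R^-\}\times(\mathcal Y\cap\mathcal Z)$ and $\{\mathbb R^+\}\times\mathcal Y$. By naturality it can be computed in either the cone structure or the product coarse structure. It factors through the quotient by $C^*(\{\mathbb R^+\}\times\mathcal Y)$.

The suspension $S=\gamma\partial_t+D+\Psi$ agrees with $T$ for $t<0$. By finite propagation speed, $f(T)$ and $f(S)$ agree in this quotient, taken for the product structure, when $f$ is supported near $0$. The suspension theorem [BL, Proposition 4.8] says that the boundary of the index of $S$, times the Bott factor, is the index of $D+\Psi$. Together with (1) this proves the first formula.

For each big family $\mathcal W$ on the cone, Lemma 3 shows that $[f]\hat\otimes S'\mapsto[fS']$ defines a homomorphism

$$\mathfrak Q\,\hat\otimes\,C^*(\mathcal W)\to C^*(\mathcal W)/C^*(\mathcal W\cap(\mathbb R\times\mathcal Y)).$$

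Followed by the boundary map, it defines the corona pairing $\cap^{\mathcal X}$, as in [BL, Definition 3.35]. The same construction works on $M$ itself.

Tensor the extension defining $\mathfrak Q$ with $C^*(\mathcal O_{\mathcal Z})$. By Lemma 3, multiplication maps the resulting exact sequence to

$$0\to\frac{C^*(\mathcal O_{\mathcal Z}(\mathcal Y))}{C^*(\mathcal N_0)}\to\frac{C^*(\mathcal O_{\mathcal Z})}{C^*(\mathcal N_0)}\to\frac{C^*(\mathcal O_{\mathcal Z})}{C^*(\mathcal O_{\mathcal Z}(\mathcal Y))}\to0.$$

Hence $\partial p\cap z=p\cap^{\mathcal X}z$ on the cone, up to the degree sign.

The homomorphisms and extensions defining $\cap^{\mathcal X}$ are natural in $\mathcal W$. So $p\cap^{\mathcal X}-$ commutes up to sign with the Mayer–Vietoris boundaries. On the intersection $\{\{0\}\}\times\mathcal Z$ of the two halves of $\mathcal O_{\mathcal Z}$, it is the corona pairing of $M$. Therefore $\mathsf a(\partial p\cap z)=\pm\,p\cap^{\mathcal X}\mathsf a(z)$. Finally, $\mathsf a(\sigma_{\mathcal Z}(D_0))=\mathrm{ind}\mathcal X(D_0,\mathrm{on}\ \mathcal Z)$ by [BL, Lemma 4.17]. ∎

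### Proof of Corollary C

Choose $a>0$ and an open $Y\in\mathcal Y$ such that, outside $Y$, every $\Psi_s$ is invertible and $\Psi_0^2,\Psi_1^2\ge a^2$. By Tietze's theorem there is a continuous $\lambda\ge1$ on $X=[0,1]\times M$ that equals $1$ for $s=0,1$ and equals $\max(1,a\|\Psi_s(x)^{-1}\|)$ for $x\notin Y$.

The map $g\mapsto u\,g(\lambda\Psi)u^*$ defines a class $y$ on $X$, supported on $[0,1]\times\mathcal Y$. For the two inclusions $i_s:M\to X$, $s=0,1$, we have $i_s^*y=[\Psi_s]$. By (6),

$$[\Psi_s]\cap\sigma(D_0)=\mathrm{pr}_*\big(y\cap i_{s*}\sigma(D_0)\big).$$

The right side is independent of $s$, by homotopy invariance of $K^{\mathcal X}$. Now apply Theorem A and Corollary B. ∎

### Proof of Theorem D

Let $d\le d'$ be proper metrics on $X$ inducing the same topology. Their cones have the same family $\mathcal N$, and we use the same ample module for both. The map between the two quotients $C^*(H)/C^*(\mathcal N;H)$ is isometric, since in each the norm is $\inf_N\|S\chi(N^c)\|$. We show that it is surjective.

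Let $S$ be locally compact and $U_{r,\varepsilon}$-controlled for $d$. By compactness there are $\tau_j$ such that

$$x\in K_j\ \text{ and }\ d(x,x')\le\varepsilon(\tau_j-r)\quad\Longrightarrow\quad d'(x,x')\le1/j.$$

Put $N=\bigcup_j(-\infty,\tau_j)\times K_j$. On $U_{r,\varepsilon}\cap(N^c\times N^c)$ we have $d'\le1$. Moreover $d'\to0$ uniformly there as $t\to\infty$: use the bound $1/j$ for large $j$, and compactness for the finitely many other $j$. So $\chi(N^c)S\chi(N^c)$ is controlled for the cone of $d'$, and it has the same class as $S$.

By Lemma 2, $K^{\mathcal X}(X,d')\to K^{\mathcal X}(X,d)$ is therefore an equivalence.

A proper continuous map $\phi:X\to X'$ is Lipschitz for the metric $d+\phi^*d_{X'}$, so it induces a map on $K^{\mathcal X}_*$. Passing to common refinements of metrics shows that these maps are functorial and commute with $p$. The two inclusions $X\to[0,1]\times X$ induce the same map, so $K^{\mathcal X}_*$ is invariant under proper homotopy. The same is true of $K^{\mathrm{an}}_*$. The theorem now follows from the result of [BEL] quoted in §1 and the triangulability of smooth manifolds. ∎

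In particular, for manifolds the formula $y\cap z=p_{\mathcal Y}(y\cap p_M^{-1}z)$ defines the pairing $K(\mathcal Y)\times K^{\mathrm{an}}(M)\to K^{\mathrm{an}}(\mathcal Y)$ asked for in [BL, Remark 3.45].

## 7. Examples and limits

**7.1. New indices.** Let $M=\bigsqcup_{j\ge1}\mathbb R\times S^2(1/j)$, with coordinate $s$ on $\mathbb R$. Let $D_0$ be the spin Dirac operator. Let $\mathcal Y$ be generated by the set where $s=0$, and let $\mathcal Z=\{M\}$. With $P:S^2\to M_2(\mathbb C)$ the Bott projection, define

$$\Psi=Cj\,(P\tanh s+1-P)\otimes i\gamma$$

on $V=\mathbb C^2\otimes\mathrm{Cl}^1$ over the $j$-th component.

For $|s|\ge1$ we have $\Psi^2\ge C^2j^2\tanh^21$, while $|\nabla\Psi|\le c\,Cj^2$ for an absolute constant $c$. So Theorem A applies when $C$ is large. By the Callias–Anghel theorem [An], the index is $\pm1$ on every component.

On the other hand, $D_0^2\ge j^2$ on the $j$-th component. So for any potential on a trivial bundle satisfying (B5), $D+\Psi$ is invertible on all but finitely many components. Our example therefore cannot be reduced to the theorem of [BL] for this $D_0$ by deforming the potential.

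**7.2. Neither (L) nor (H) can be deleted.** Take $\mathcal Y=\{M\}$ and $\mathcal Z=\{\emptyset\}$. Then the conclusion of Theorem A forces $D+\Psi$ to be invertible.

On the round $S^2$, let $D_0$ be the spin Dirac operator, $V$ the Hopf bundle, and $\Psi=0$. All hypotheses except (L) hold, but $D$ has index $\pm1$.

On $S^1$, let $D_0$ have spectrum $\mathbb Z+\frac12$. Let $V=\mathbb C^{1|1}$, and let $\Psi$ have off-diagonal entries $\frac12e^{\mp i\vartheta}$. All hypotheses except (H) hold with $a=\frac12$. On Fourier modes, $D+\Psi$ is given, up to the sign of the diagonal, by the matrices $\begin{pmatrix}n&1/2\\1/2&-n-1\end{pmatrix}$. The one with $n=-\frac12$ is singular.

I do not know whether (H) can be replaced by the mere assumption that the left side of (1) is defined.

**7.3. The correction to [BL].** In [BL, Lemma 3.39 and Definition 3.40] the pairing is asserted on all of $K(C_u(\mathcal Y))$, with no variation condition. The proof identifies $(\{\mathbb R^-\}\times X)\cap\mathcal O_{\mathcal Z}(\mathcal Y)$ with $\{\mathbb R^-\}\times(\mathcal Y\cap\mathcal Z)$. However, the first family contains $\{0\}\times Y$ for every $Y\in\mathcal Y$.

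No pairing on that domain is compatible with forgetting $\mathcal Z$. In the $S^2$ example above, such a pairing would lift $[V]\cap\sigma(D_0)=\sigma(D)$ to $K^{\mathcal X}_{\{\emptyset\}}(S^2)$. This would force the index of $D$ to vanish.

The index formula [BL, (1.2)] needs the same correction. Give $\mathbb R\times S^2$ one round cylindrical end, generating $\mathcal Y$, and one Euclidean end, generating $\mathcal Z$. Let $D_0$ be the spin Dirac operator. Let $\Psi=\varphi\,i\gamma$, where $\varphi\ge1$ equals $1$ on the first end and $|x|$ on the second. Then (B1)–(B5) hold and $[\Psi]=0$.

The Hopf class $p$ on the corona of the Euclidean end extends over $M$. So in the sense of [BL], both $p$ and $0$ have boundary $[\Psi]$. By the relative index theorem [BL, Proposition 4.9], $p\cap^{\mathcal X}\mathrm{ind}\mathcal X(D_0,\mathrm{on}\ \mathcal Z)$ equals the corresponding pairing on $\mathbb R^3$, which is nonzero (see the Hopf bundle example in [Wu]). The two choices thus give different values for the same index. Corollary B is the corrected statement.
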